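# Absence of heating in periodically driven spin systems with strong long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that long-range interactions can stop heating at all times in a clean, periodically driven many-body system. We consider $N$ spins in $d$ dimensions with Ising couplings $r^{-\alpha}$, $a=\alpha/d<1$, and an arbitrary few-body drive that is analytic in time and has fixed frequency and amplitude. At every frequency, the isolated low-energy bands survive for a time at least $\exp(cN^{1-a})$. With periodic boundaries and at almost every frequency, the power of $N$ rises to $\min\{1,(1-a)(3-a)/(2-a)\}$. If moreover $a<(3-\sqrt5)/2$, low-energy states *never* heat up, and many Floquet eigenstates are nonthermal, exponentially many for $\alpha=0$. We also show that a square-wave drive can break the confinement in polynomial time.

Periodic driving gives access to quantum phases with no static counterpart, but it also supplies energy. A generic interacting system is expected to reach infinite temperature, with all its Floquet eigenstates thermal [1]. Strong disorder is believed to prevent this in one dimension [2]. In clean systems, heating is provably slow when the frequency exceeds the energy of a spin flip [3]. A dominant local term with integer spectrum gives a similarly long-lived charge at lower frequencies [4]. These theorems apply up to a finite time.

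Interactions that decay as $r^{-\alpha}$ with $\alpha<d$ meet neither hypothesis at fixed frequency. They split the spectrum into bands whose gaps grow with the system size [5]. Bhakuni, Santos, and Bar Lev proposed that these bands suppress heating at low frequencies, and found prethermal plateaus in simulations of up to 22 spins [6]. Long-lived states of Kac-rescaled models have been explained by approximate permutation symmetry and spin-wave theory [7,8]. Dynamical localization has been studied in kicked collective spins [9], whose Hilbert space has dimension $N+1$. Nonthermal Floquet eigenstates have been constructed in tailored models [10] and supported numerically in short-range chains [11]. To our knowledge, the mechanism of Ref. [6] has not been proved, and it was not known whether it can outlast the prethermal stage.

In this Letter, we prove the mechanism for analytic drives and show that it can act forever. The bands form a ladder along which Floquet states are localized, as in driven systems with growing gaps [12]. Here, however, the perturbation is extensive and the ladder ends in a many-body continuum. Heating stops when the amplitude for crossing the whole ladder falls below the level spacing of that continuum. Yin, Nandkishore, and Lucas used such a comparison to localize eigenstates of a static Hamiltonian built from a classical code [13]. Our other tools are adapted from Schrieffer–Wolff theory [14] and from Anderson localization [15], including its formulation in Sambe space [16].

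*Model.*— We consider $N=L^d$ spins-1/2 on a cubic lattice with open or periodic boundaries,

$$
H(t)=V+W(\omega t),\qquad V=\sum_{i<j}\frac{1-\sigma_i^z\sigma_j^z}{r_{ij}^{\alpha}},\qquad 0\le\alpha<d. \tag{1}
$$

As in Ref. [6], $V$ is not rescaled. The opposite sign of $V$, used there, reduces to Eq. (1) by complex conjugation. We set $a=\alpha/d$ and $\Delta=N^{1-a}$, the scale of the energy of one spin flip. The propagator is $U(t)$.

Let $|A\rangle$ be the product state whose down spins form the set $A$, and let $V(A)$ be its energy. The operator $\hat b$ counts down spins, and $P_b$ projects onto the *band* $|A|=b$. Let $f_i^\dagger$ flip spin $i$ down, and let $f_X=\prod_{i\in X}f_i$. A periodic operator has a unique expansion $O(\theta)=\sum o_{X,X',m}e^{im\theta}f_X^\dagger f_{X'}$, and we define

$$
\|O\|_{\mu,\kappa}=\max_i\sum_{X\cup X'\ni i}\sum_m|o_{X,X',m}|e^{\mu|m|+\kappa|X\cup X'|}+\frac1N\sum_m|o_{\emptyset,\emptyset,m}|e^{\mu|m|}.
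$$

We assume that $W$ is Hermitian, that each of its terms acts on at most $k$ spins, and that $\|W\|_{2\mu,0}\le w$. The constants $k$, $\mu>0$, and $w$ are arbitrary. No symmetry or spatial locality is required. This includes the nonintegrable chain of Ref. [6] with $\mathrm{sgn}(\sin\omega t)$ replaced by $\sin\omega t$ or by a smoothed square wave $\tanh(q\sin\omega t)$. The frequency lies in a fixed interval $I=[\omega_-,\omega_+]\subset(0,\infty)$, far below $\Delta$.

Throughout, $N$ is large and $c,C$ are positive constants independent of $N$. The letter $p$ denotes a factor bounded by $N^C$, which may change from line to line.

*Heating suppression.*— We call the bands $0,\dots,B$ *isolated* if there are $\gamma=\gamma_0\Delta$, with fixed $\gamma_0>0$, and energies $-\gamma=g_0<\dots<g_{B+1}$ such that

$$
\begin{aligned}
&g_b+\gamma\le V(A)\le g_{b+1}-\gamma &&\text{for } |A|=b\le B,\\
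&V(A)\ge g_{B+1}+\gamma &&\text{for } B<|A|\le 3N/4,
\end{aligned}\tag{2}
$$

and

$$
(B+1)\ln\frac{eN}{B+1}\le\epsilon\Delta. \tag{3}
$$

Here $\epsilon$ is a sufficiently small constant, determined by the other parameters.

Lemma 1 below constructs a periodic unitary $Y(\theta)$ that dresses the bands with virtual spin flips. For an initial state $\psi(0)=Y(0)\psi$ with $P_b\psi=\psi$, the band fidelity is $F_b(t)=\|P_bY^\dagger(\omega t)\psi(t)\|^2$.

**Theorem.** *Suppose that the bands $0,\dots,B$ are isolated. There is a set $\Omega\subset I$ of measure at most $e^{-c\Delta}$ with the following properties.*

*(i) For every $\omega\in I$ and $b\le B$,*

$$
\sqrt{1-F_b(t)}\le C\sqrt{(b+1)/\Delta}+|t|\,e^{-c\Delta}. \tag{4}
$$

*(ii) For $\omega\in I\setminus\Omega$, the factor $e^{-c\Delta}$ in Eq. (4) can be replaced by $\exp[-c\min\{(B+1-b)\Delta,\,N\}]$.*

*(iii) Let $\omega\in I\setminus\Omega$, $E\ge0$, $D\ge CN$, and $E+D\le g_{B+1}$. Then*

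$$
\sup_{t\in\mathbb R}\big\|\mathbf 1_{V\ge E+D}\,U(t)\,\mathbf 1_{V\le E}\big\|\le N^Ce^{-cD/\Delta}. \tag{5}
$$

*If the right-hand side is less than one, it also bounds $\|\mathbf 1_{V\ge E+D}\,u\|$ for at least $\#\{A:V(A)\le E\}$ orthonormal Floquet eigenstates $u$.*

The measures of the sets $\Omega$ are summable over $L$. By the Borel–Cantelli lemma, almost every *fixed* frequency therefore obeys (ii) and (iii) for all sufficiently large systems.

The next section shows that one may take the following values of $B$.

| System | $B$ |
|---|---|
| Open chain, $0<\alpha<1$ | largest integer below $1/(2^\alpha-1)$ |
| Periodic boundaries, $0<\alpha<d$ | $\lfloor cN^{(1-a)/(2-a)}\rfloor$ |
| $\alpha=0$ | $\lfloor cN\rfloor$ |

The open chain always has $B\ge1$. The band $b=1$ studied in Ref. [6] thus lives for a time at least $\exp(cL^{1-\alpha})$ at every frequency. With periodic boundaries and $\alpha>0$,

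$$
g_{B+1}\asymp B\Delta\asymp N^{\zeta},\qquad \zeta=\frac{(1-a)(3-a)}{2-a}.
$$

By (ii), the bands $b\le B/2$ then live for a time at least $\exp(cN^{\min\{\zeta,1\}})$. For a ring with $\alpha=0.67$, this raises the exponent from $0.33$ to $0.578$.

The exponent $\zeta$ exceeds one exactly when $a^2-3a+1>0$, that is, when

$$
\alpha/d<(3-\sqrt5)/2\approx0.382. \tag{6}
$$

In this range, part (iii) applies to every state supported on $V\le E$, for any $E\le g_{B+1}/2$. Taking $D=CN$ gives $\langle V\rangle_t\le E+CN$ *for all times*. The energy per spin never exceeds $E/N$ by more than a constant, although its infinite-temperature value diverges as $\Delta$. For $\alpha=0$, the same holds with $CN\ln N$ in place of $CN$.

Taking instead $E=D=g_{B+1}/2$ gives at least $\exp[cB\ln(N/B)]$ Floquet eigenstates concentrated on configurations with at most $B$ minority spins. They violate Floquet eigenstate thermalization. For $\alpha=0$, their number is $e^{cN}$.

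*Energy bands.*— Let $\Delta_i=2\sum_{j\ne i}r_{ij}^{-\alpha}\asymp\Delta$. We have

$$
V(A)=2\sum_{i\in A,\,j\notin A}r_{ij}^{-\alpha}=\sum_{i\in A}\Delta_i-2\sum_{i,j\in A,\ i\ne j}r_{ij}^{-\alpha}.
$$

One flip changes $V$ by at most $C\Delta$. Hence Eq. (2) implies $2\gamma\le g_{b+1}-g_b\le C\Delta$. Using $r_{ij}\le\sqrt d\,L$ and $\sum_{j\in A\setminus\{i\}}r_{ij}^{-\alpha}\le C|A|^{1-a}$, we also find

$$
V(A)\ge c_0\Delta|A|\quad(|A|\le 3N/4),\qquad 0\le\sum_{i\in A}\Delta_i-V(A)\le C_1|A|^{2-a}. \tag{7}
$$

With periodic boundaries, all $\Delta_i$ equal $\Delta_1$. For $b\le b_1=(\Delta_1/4C_1)^{1/(2-a)}$, band $b$ lies in $[(b-\frac14)\Delta_1,\,b\Delta_1]$. For $b_1<|A|\le3N/4$, we have $V(A)\ge c_0\Delta b_1$. Thus Eq. (2) holds with $g_b=(b-\frac12)\Delta_1$ for $b\ge1$, $\gamma\le\Delta_1/4$, and $B=\lfloor cb_1\rfloor$. Equation (3) holds because $1/(2-a)<1$.

In the open chain, $\Delta_i$ is smallest at the edge $i=1$, and $\max_i\Delta_i/\Delta_1\to2^\alpha$. For fixed $b$, band $b$ lies in $[b\Delta_1,\,2^\alpha b\Delta_1]$ up to $o(\Delta)$. A gap of order $\Delta$ follows it whenever $2^\alpha b<b+1$. Large $|A|$ are again covered by the first bound in Eq. (7).

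For $\alpha=0$, $V(A)=2|A|(N-|A|)$, and Eqs. (2) and (3) hold with $B=\lfloor cN\rfloor$ for small $c$.

*Dressed bands.*— For $\alpha>0$, the norm of $W$ can far exceed the gaps. We first make the perturbation proportional to the number of flips.

We work in the Sambe space of periodic functions of $\theta$. Its basis sites are $z=(A,n)$, where $n$ is the eigenvalue of $\hat n=-i\partial_\theta$. Define

$$
\rho(z,z')=\mu|n-n'|+\kappa\big||A|-|A'|\big|,
$$

where $\kappa$ is a large constant, fixed below and before $\epsilon$. A *weight* is a real function $\phi$, bounded above, with $|\phi(z)-\phi(z')|\le\rho(z,z')$. Conjugation by $e^\phi$ is understood entry by entry.

**Lemma 1.** *There is a periodic anti-Hermitian $S(\theta)$, independent of $\kappa$, with $\|S\|_{\mu,\kappa}\le C/\Delta$, such that $Y=e^S$ satisfies*

$$
Y^\dagger(V+W)Y-i\omega Y^\dagger\partial_\theta Y=V+e_0(\theta)+R(\theta). \tag{8}
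$$

*The scalar $e_0$ obeys $\|e_0\|_{\mu,0}\le C$. For every weight $\phi$,*

$$
\|e^\phi Re^{-\phi}(\hat b+1)^{-1}\|\le C_R,\qquad \|(\partial_\omega R)(\hat b+1)^{-1}\|\le C/\Delta. \tag{9}
$$

*Proof.* Suppose that the terms of $S$ and $O$ act on at most $k'$ and $q$ spins. Only overlapping terms contribute to $[O,S]$, and each product expands into at most $2^{k'}$ monomials. Hence $\|[O,S]\|_{\mu,0}\le Cq\|O\|_{\mu,0}\|S\|_{\mu,0}$. For bounded $q$, the $j$-fold commutator therefore has norm at most $Cj!\,(C\|S\|_{\mu,0})^j\|O\|_{\mu,0}$ in any fixed norm $\|\cdot\|_{\mu,\kappa'}$. The commutator expansion of Eq. (8) converges when $\|S\|_{\mu,0}=O(1/\Delta)$.

Fix $M$ with $\Delta^{M-1}\ge N$, and write $S=S_1+\dots+S_M$. Assign order $-1$ to $V$, whose norm is $O(\Delta)$. Assign order $0$ to $W$ and $\omega$, and order $r$ to $S_r$. The part of Eq. (8) of order $r-1$ is $[V,S_r]+T_{r-1}$, where $T_{r-1}$ is Hermitian and involves only $S_1,\dots,S_{r-1}$. Let $t_X=\langle X|T_{r-1}|\emptyset\rangle$, which is the coefficient of $f_X^\dagger$, and choose

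$$
S_r=-\sum_{X\neq\emptyset}\frac{t_Xf_X^\dagger-\bar t_Xf_X}{V(X)}.
$$

By Eq. (7) and induction, $S_r$ has terms of bounded support and norm $O(\Delta^{-r})$. Each derivative $\partial_\theta$ is controlled by lowering the Fourier exponent by $\mu/(M+1)$, starting from $2\mu$.

Call $f_X^\dagger f_{X'}$ *pure* if exactly one of $X,X'$ is empty. Since $V|\emptyset\rangle=0$, our choice cancels all pure terms of orders $0,\dots,M-1$. The remaining pure terms have total weighted sum at most $CN\Delta^{-M}\le C/\Delta$.

Let $e_0$ be the scalar part, and write $R=R^{(0)}+R^{(1)}$. The order-zero part $R^{(0)}$ is independent of $\omega$, has norm $O(1)$, and has no pure terms. The rest $R^{(1)}$ has norm $O(1/\Delta)$. Each order is polynomial in $\omega$, and the estimates hold for complex $\omega$ near $I$. By Cauchy's estimate, $\partial_\omega R$ obeys the same bounds as $R^{(1)}$.

Finally, let $O$ have no scalar part, and let $\xi$ bound both $\|O\|_{\mu,\kappa+1}$ and the total weighted sum of its pure terms. Consider $e^\phi Oe^{-\phi}(\hat b+1)^{-1}$. A column with configuration $A$ involves only terms with $X'\subset A$, so its absolute sum is at most $\xi$. A row with configuration $A'$ involves only terms with $X\subset A'$. Each comes from one $A$, with $|A'|+1\le(|A|+1)(1+|X\cup X'|)$. The absolute row sum is thus also at most $\xi$. The Schur test gives Eq. (9). ∎

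For $S_rP_b$, the column sums are $O(N\Delta^{-r})$ and the row sums are $O((b+1)\Delta^{-r})$ for the creation terms, and conversely for the annihilation terms. Therefore

$$
\|S_rP_b\|\le C\sqrt{N(b+1)}\,\Delta^{-r},\qquad \|(Y-1)P_b\|\le C\sqrt{N(b+1)}/\Delta. \tag{10}
$$

For $\alpha<d/2$ and fixed $b$, the dressing is negligible, and (i) and (ii) extend to bare product states with this additional error. For every $\alpha<d$, $Y$ changes $\hat b/N$ and $V/(N\Delta)$ by $O(1/\Delta)$. A fidelity near one thus keeps the magnetization and the energy far from their infinite-temperature values.

*Resonant transitions.*— Up to a phase, the dressed dynamics is generated in Sambe space by

$$
K=K_0+R,\qquad K_0=V+\omega\hat n=V(A)-x_n,\qquad x_n=-\omega n.
$$

We write $K_Z$ for the restriction of $K$ to a set $Z$ of sites, and we extend its eigenvectors by zero. The resonant sites are

$$
\mathcal R=\{(A,n):|V(A)-x_n|\le\gamma/4+2C_R(|A|+1)\}.
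$$

**Lemma 2.** *Let $K_Zu=\lambda u$ with $|\lambda|\le\gamma/4$. For every weight $\phi$,*

$$
\|e^\phi u\|+\|e^\phi Ru\|\le p\,\|e^\phi\mathbf 1_{\mathcal R}u\|.
$$

*Proof.* Put $v=(\hat b+1)e^\phi u$. On $Z$ we have $(K_0-\lambda)u=-Ru$. Hence $2C_R\|\mathbf 1_{\mathcal R^c}v\|\le\|e^\phi Ru\|\le C_R\|v\|$, which gives $\|v\|\le2\|\mathbf 1_{\mathcal R}v\|$. ∎

For small $\epsilon$, the set $\mathcal R$ splits as follows. Its part $\mathcal R_b$ with $|A|=b\le B$ has $g_b+\gamma/2\le x_n\le g_{b+1}-\gamma/2$. The rest, $\mathcal C$, has $x_n\ge g_{B+1}+\gamma/2$ or $|A|>3N/4$. To check the second statement, use Eq. (2), the bound $g_{B+1}\le C\epsilon\Delta^2$, and $2C_R(|A|+1)\le CV(A)/\Delta$ for $B<|A|\le3N/4$.

Define the boxes

$$
\Lambda_b=\{g_b\le x_n<g_{b+1},\ |A|\le N/2\},\qquad \Lambda=\{x_n<g_{B+1},\ |A|\le N/2\},
$$

and set

$$
\nu=\frac{\mu\gamma}{2\omega_+}\asymp\Delta,\qquad s_b=\min\{\nu(B+1-b),\,\kappa N/4\}.
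$$

We take $\kappa$ large enough that $s_b\ge\nu$. Then

$$
\rho(\mathcal R_b,\Lambda_b^c)\ge\nu,\quad \rho(\mathcal R_{b'},\Lambda_b)\ge\nu|b-b'|,\quad \rho(\mathcal C,\Lambda_b)\ge s_b,\quad \rho(\mathcal R_b,\Lambda^c)\ge s_b. \tag{11}
$$

We also need to count states. Equation (9) and operator monotonicity of the square root give $|R|\le C_R(\hat b+1)$ and $|\partial_\omega R|\le C(\hat b+1)/\Delta$. Thus $K_\Lambda\ge\frac12c_0\Delta\hat b-C_R-x_n$. For any $Z\subset\Lambda$, the eigenvectors of $K_Z$ with eigenvalue at most $\gamma$ therefore have $\langle\hat b\rangle\le C(B+1)$. By the min–max principle and Eq. (3), their number is at most

$$
\mathcal N=p\sum_{b\le C(B+1)}\binom Nb\le p\,e^{C\epsilon\Delta}\le e^{\nu/16}. \tag{12}
$$

**Lemma 3.** *There is a set $\Omega_1\subset I$ of measure at most $e^{-c\Delta}$ such that the following holds for $\omega\notin\Omega_1$. Every normalized eigenvector $u$ of $K$ or $K_\Lambda$ with $|\lambda|\le\gamma/4$ has a center $b_0\in\{0,\dots,B\}$ for which*

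$$
\|\mathbf 1_{\Lambda_b}u\|\le w_b:=e^{-\nu|b-b_0|/2}+e^{-s_b/2}\|\mathbf 1_{\mathcal C}u\|,\qquad 0\le b\le B. \tag{13}
$$

*For $K_\Lambda$, the last term vanishes.*

*Proof.* Let $\eta=e^{-\nu/4}$. Let $\Omega_1$ consist of the frequencies at which two different boxes $\Lambda_b$ have eigenvalues in $[-\gamma/2,\gamma/2]$ within $2\eta$ of each other.

Divide $I$ into $p$ intervals on which the boxes are constant and each $K_{\Lambda_b}$ varies by less than $\gamma/4$. On such an interval, an eigenvalue that enters $[-\gamma/2,\gamma/2]$ stays in $[-\gamma,\gamma]$. There are at most $\mathcal N$ such eigenvalues per box. Each is Lipschitz in $\omega$, with derivative $\langle\hat n\rangle+\langle\partial_\omega R\rangle$ almost everywhere, and $|\langle\partial_\omega R\rangle|\le C\epsilon\le1/4$.

For $b<b'$, every value of $n$ in $\Lambda_b$ exceeds every value in $\Lambda_{b'}$ by at least one. The difference of the two eigenvalues thus increases at a rate of at least $1/2$. Consequently $|\Omega_1|\le p\mathcal N^2\eta\le e^{-c\Delta}$.

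For $\omega\notin\Omega_1$, there is an index $b_0$ such that no other box has an eigenvalue within $\eta$ of $\lambda$. Put $y_b=\|\mathbf 1_{\Lambda_b}u\|$, and use

$$
(K_{\Lambda_b}-\lambda)\mathbf 1_{\Lambda_b}u=-\mathbf 1_{\Lambda_b}R\,\mathbf 1_{\Lambda_b^c}u.
$$

By Eq. (9) with the weight $-\rho(\cdot,\Lambda_b)$, the right-hand side has norm at most $p\|e^\phi u\|$, where $\phi=-\rho(\cdot,\Lambda_b)-\rho(\cdot,\Lambda_b^c)$ is also a weight. Lemma 2 and Eq. (11) give, for $b\ne b_0$,

$$
y_b\le p\,e^{\nu/4}\Big[\sum_{b'}e^{-\nu\max\{1,|b-b'|\}}y_{b'}+e^{-s_b}\|\mathbf 1_{\mathcal C}u\|\Big].
$$

Let $m=\max_by_b/w_b$. Since $w_{b'}\le e^{\nu|b-b'|/2}w_b$, we get $y_b/w_b\le pe^{-\nu/4}(m+1)\le(m+1)/2$ for $b\neq b_0$. Also $y_{b_0}/w_{b_0}\le1$. Hence $m\le1$. ∎

*Lifetime of the bands.*— We now prove (i) and (ii). Let $\psi'(t)$ evolve under $V+R(\omega t)$ from $\psi$, so that $q(t)=\|(1-P_b)\psi'(t)\|$ equals $\sqrt{1-F_b(t)}$. Put

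$$
\delta=\sqrt{(b+1)/\Delta},\qquad \tau=1/(\delta\Delta),\qquad \beta=C_R(b+1).
$$

Since $\|R(\theta)P_b\|\le\beta$, we have $|q(t)-q(t')|\le\beta|t-t'|$.

Lift the initial state to $\Psi(\theta)=\chi(\theta)e^{-iV\theta/\omega}\psi$. Here $\chi$ is normalized, proportional to $\sin(\pi\theta/\omega\tau)$ on $[0,\omega\tau]$, and zero elsewhere. Then $\|K_0\Psi\|=\pi\delta\Delta$.

The vector $(e^{-iKt}\Psi)(\theta+\omega t)$ is $\Psi(\theta)$ propagated from time $\theta/\omega$ to time $\theta/\omega+t$. By Duhamel's formula, $e^{-iV\theta/\omega}\psi$ differs from $\psi'(\theta/\omega)$ by at most $\beta\tau=C_R\delta$ on the support of $\chi$. Therefore

$$
q(t)\le\|(1-P_b)e^{-iKt}\Psi\|+C\delta. \tag{14}
$$

Take $Z=\Lambda_b$ and $s=\nu$ for part (i), and $Z=\Lambda$ and $s=s_b$ for part (ii). We approximate $\Psi$ in three steps.

1. Replace $\Psi$ by $\mathbf 1_{\Lambda_b}\Psi$. This costs $C\delta$, because $|K_0|\ge\gamma$ on band $b$ outside $\Lambda_b$.
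2. Expand $\mathbf 1_{\Lambda_b}\Psi=\sum c_ju_j$ in eigenvectors of $K_Z$. Since $\sum|c_j|^2\lambda_j^2\le(C\delta\Delta)^2$, discarding $|\lambda_j|>\gamma/4$ costs $C\delta$.
3. In case (ii), also discard the eigenvectors whose center is not $b$. By Eq. (13), this costs at most $\mathcal Ne^{-\nu/2}$.

At most $\mathcal N$ eigenvectors remain. Apply Lemma 2 with the weights $-\rho(\cdot,\Lambda_b^c)$ and $-\rho(\cdot,Z^c)$, and use Eq. (11). Each remaining eigenvector satisfies

$$
\|\mathbf 1_{\Lambda_b^c}u_j\|\le pe^{-\nu/2},\qquad \|(K-\lambda_j)u_j\|=\|\mathbf 1_{Z^c}Ru_j\|\le pe^{-s/2}.
$$

In case (ii), we used Eq. (13) and $s_{b'}+\nu|b-b'|/2\ge s_b/2$.

Set $v=\mathbf 1_{\Lambda_b}\sum c_je^{-i\lambda_jt}u_j$, with the sum over the remaining eigenvectors. Then

$$
\|e^{-iKt}\Psi-v\|\le C\delta+|t|e^{-s/4},\qquad \|K_{\Lambda_b}v\|\le C\delta\Delta. \tag{15}
$$

The vector $v'=(1-P_b)v$ is supported outside $\mathcal R$. It follows that

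$$
\tfrac{\gamma}{8}\|v'\|+C_R\|(\hat b+1)v'\|\le\|K_0v'\|\le\|K_{\Lambda_b}v\|+C_R\|(\hat b+1)v'\|+\beta .
$$

Thus $\|v'\|\le C\delta$. Together with Eqs. (14) and (15), this proves (i) and (ii). ∎

*Absence of heating.*— To prove (iii), we return to the laboratory frame, $K^{\rm lab}=K_0+W$. We show that each Floquet state lives on only one side of a cut in $n$.

First, let $K_+$ and $K_-$ be the restrictions of $K^{\rm lab}$ to $n\ge0$ and $n<0$. By the min–max principle, the eigenvalues of $K_+$ are nondecreasing in $\omega$, while those of $K_-$ decrease at a rate of at least one. Since $K_+\ge-\|H\|$ and $K_-\le\|H\|$, only $p2^N$ eigenvalues of each can come within distance one of the other spectrum. The set $\Omega_2$ on which the two spectra are closer than $e^{-3N}$ thus has measure at most $p4^Ne^{-3N}$. Shifting $n$ shows that, outside $\Omega_2$, the same separation holds for a cut at any $n_*$.

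Flipping all spins preserves $V$ and replaces $W$ by a drive of the same class. Let $\Omega_1'$ be the set given by Lemma 3 for this flipped model. We take $\Omega=\Omega_1\cup\Omega_1'\cup\Omega_2$.

Second, we find a cut at which a given Floquet state is very small. Choose eigenvectors $u_1,\dots,u_{2^N}$ of $K^{\rm lab}$, with eigenvalues in $[0,\omega)$, whose values at each $\theta$ form an orthonormal basis. Let $u$ be one of them, with eigenvalue $\lambda$.

Define $u'=e^{i\vartheta}Y^\dagger u$, where $\omega\,\partial_\theta\vartheta=e_0-\bar e_0+m\omega$ and $\bar e_0$ is the mean of $e_0$. For a suitable integer $|m|\le CN$, $u'$ is an eigenvector of $K$ with eigenvalue in $[0,\omega)$. For every weight,

$$
\|e^\phi Ye^{-i\vartheta}e^{-\phi}\|\le e^{C_0N},
$$

with $C_0$ *independent of $\kappa$*. Indeed, the phase depends only on $\theta$, and $Y$ contributes at most $e^{CN/\Delta}\le e^N$. We now fix $\kappa\ge8(C_0+7)$.

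Let $b_0$ be the center of $u'$. Apply Lemmas 2 and 3 to $u'$ with $\phi=-\rho(\cdot,\Lambda_b)$. For any $n_*$ occurring in $\Lambda_b$, we obtain

$$
\|\mathbf 1_{|A|\le N/2}\,e^{-\mu|\hat n-n_*|}u\|\le p\,e^{C_0N}\big(e^{-\nu|b-b_0|/2}+e^{-s_b/2}\big).
$$

The flipped model gives the same bound on $|A|\ge N/2$, with another center $b_0'$.

Let $\ell=\lceil\kappa N/4\nu\rceil\le CN/\Delta$. Since $D\ge CN$, the energy interval $[E+D/3,\,E+2D/3]$ contains three boxes whose indices are $2\ell$ apart and satisfy $B+1-b\ge\ell$. One of them is at least $\ell$ away from both centers. For $n_*$ in that box,

$$
\|e^{-\mu|\hat n-n_*|}u\|\le p\,e^{(C_0-\kappa/8)N}\le p\,e^{-7N}.
$$

Split $u=u_++u_-$ at $n_*$, and let $K_\pm$ now refer to this cut. The Fourier decay of $W$ gives $\|(K_\pm-\lambda)u_\pm\|\le pe^{-7N}$. But $\lambda$ is at least $e^{-3N}/2$ away from one of the two spectra, so $u_+$ or $u_-$ has norm at most $e^{-3N}$. We can therefore label each Floquet state as one of

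$$
\text{cold: }\ \|\mathbf 1_{x_n>E+2D/3}\,u\|\le e^{-3N},\qquad \text{hot: }\ \|\mathbf 1_{x_n<E+D/3}\,u\|\le e^{-3N}.
$$

Third, we convert these statements about $x_n$ into statements about $V$. Let $h=c_1(V-E-2D/3)/\Delta$, with $c_1$ so small that $c_1\|V\|/\Delta\le N$. Each term of $W$ changes $V$ by at most $C\Delta$, so $\|e^hWe^{-h}\|\le CN$.

Let $Q$ be the maximum of $\|e^h\Psi\|$ over unit vectors $\Psi$ in the span of the cold $u_j$. This span is invariant under $K^{\rm lab}$, which has norm at most $\omega$ on it. Hence $\|K_0e^h\Psi\|\le C_2NQ$. We divide the sites into three groups.

- Sites with $|V-x_n|\ge2C_2N$ contribute at most $Q/2$ to $\|e^h\Psi\|$.
- The other sites with $x_n\le E+2D/3$ have $e^h\le e^{2c_1C_2N/\Delta}$.
- Sites with $x_n>E+2D/3$ contribute at most $e^N2^{N/2}e^{-3N}\le1$.

Thus $Q\le4e^{2c_1C_2N/\Delta}$. The bound on $K_0e^h\Psi$ also gives $\|\hat ne^h\Psi\|\le pQ$. Summing the Fourier series yields $\|e^h\Psi(\theta)\|\le pQ$ for every $\theta$.

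Let $\Pi(\theta)$ project onto the span of the cold $u_j(\theta)$. For $D\ge12C_2N$, we have shown the first of the bounds

$$
\|\mathbf 1_{V\ge E+D}\,\Pi(\theta)\|\le pe^{-c_1D/6\Delta},\qquad \|\mathbf 1_{V\le E}\,[1-\Pi(\theta)]\|\le pe^{-c_1D/6\Delta}. \tag{16}
$$

The second follows in the same way from the hot states, with $h=c_1(E+D/3-V)/\Delta$. The exact identity $U(t)\Pi(0)=\Pi(\omega t)U(t)$ now gives Eq. (5). When the second bound in Eq. (16) is less than one, the rank of $\Pi$ is at least that of $\mathbf 1_{V\le E}$. This completes the proof of (iii). ∎

*Driving protocol.*— Reference [6] used a square wave and expected the choice of protocol not to matter. For the dependence on system size, it does.

**Proposition.** *Let $\alpha=0$, $N$ even, $\omega=2$, and $W=h_0\,\mathrm{sgn}(\sin\omega t)\sum_i\sigma_i^x$ with fixed $h_0\neq0$. Starting from the polarized state, the probability of having left it exceeds a positive constant, independent of $N$, within $O(\sqrt N)$ periods.*

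For a sinusoidal drive, Eqs. (4) and (10) keep this probability at $O(1/N)$ up to times $e^{cN}$.

*Proof.* Let $|b\rangle$ be the normalized symmetric state of band $b$. Put $P=(-1)^{\hat b}$ and $G=e^{-i(V+h_0\sum\sigma_i^x)\pi/2}$. One period of evolution is $(PG)^2$.

Apply Lemma 1 to the static perturbation $h_0\sum\sigma_i^x$. Then $S_1|0\rangle=s|1\rangle$, with $s=-h_0\sqrt N/[2(N-1)]$. Equation (10) gives

$$
Y^{\pm1}|0\rangle=|0\rangle\pm s|1\rangle+O(N^{-1}),\qquad Y^{\pm1}|1\rangle=|1\rangle+O(N^{-1/2}).
$$

Directly, $R^{(0)}|0\rangle=0$ and $R^{(0)}|1\rangle=2h_0\sqrt{2/(N-1)}\,|2\rangle$, while $R^{(1)}$ is $O(1/N)$ on both states. Also $e^{-iV\pi/2}|1\rangle=-|1\rangle$. The unitary $J=e^{ie_0\pi/2}PG=PYe^{-i(V+R)\pi/2}Y^\dagger$ therefore obeys

$$
J|0\rangle=|0\rangle-2s|1\rangle+O(N^{-1}),\qquad J|1\rangle=|1\rangle+O(N^{-1/2}).
$$

Telescoping gives $J^n|0\rangle=|0\rangle-2sn|1\rangle+O(n^2/N)$. For even $n\simeq\xi\sqrt N$, the amplitude on $|1\rangle$ is at least $|h_0|\xi-C\xi^2-o(1)$. This is bounded away from zero for small fixed $\xi$. ∎

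*Discussion.*— Strong long-range interactions protect the isolated low-energy bands of a smoothly driven spin system for stretched-exponentially long times at every fixed frequency. With periodic boundaries, under condition (6), and at almost every frequency, they prevent heating altogether. No disorder, symmetry, or small driving amplitude is needed.

The threshold in Eq. (6) has a simple origin. Band $b$ has width of order $b^{2-a}$, so about $\Delta^{1/(2-a)}$ bands are isolated. Crossing each costs an amplitude $e^{-c\Delta}$, and the product of these amplitudes falls below the quasienergy spacing $2^{-N}$ when $\zeta>1$.

Our lifetimes are lower bounds, and they are asymptotic in $N$. We have not shown that heating occurs above the threshold, or in open chains with $\alpha>0$, where only finitely many bands are isolated. For $\alpha\ge d/2$, the results concern dressed initial states. It would be interesting to decide whether Eq. (6) marks a true transition, and to find the heating time for drives of finite smoothness.
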